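\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ptwo}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\tomega}{\tilde{\omega}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tPhi}{\tilde{\Phi}}

\begin{document}

\title[Nonconvex gradient flow by refinement of partitions]{Nonconvex Wasserstein gradient flow\\ by refinement of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craig proved that the Wasserstein gradient flow of an energy with an Osgood modulus of convexity is well-posed and is the limit of the JKO scheme, with an explicit rate. We give a short, self-contained proof of this theorem. Any number of consecutive JKO steps satisfies the same variational inequality as a single step, so one telescoping sum compares the scheme on a time partition with the scheme on any refinement. The argument also doubles the order of convergence and removes the hypothesis that the modulus is $o(\sqrt{x})$.
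\end{abstract}

\maketitle

\section{Introduction}

Models of chemotaxis, congested aggregation, and vortex motion often take the form
\[ \partial_t \mu = \nabla \cdot \Big( \mu \nabla \frac{\delta E}{\delta \mu} \Big), \]
which is formally the gradient flow of an energy $E$ in the Wasserstein metric $W_2$. When $E$ is semiconvex along generalized geodesics, the theory of Ambrosio, Gigli, and Savar\'e \cite{AGS} provides a unique flow, together with error estimates for its time discretization, the \emph{discrete gradient flow} or \emph{JKO scheme} \cite{JKO}. Newtonian interactions of bounded densities lie outside this theory, since their velocity fields are only log-Lipschitz (cf.\ \cite{AS, CLM, CKY}).

To treat such energies, Craig \cite{Craig} developed the theory of \emph{$\omega$-convexity}, in which the term $\lambda W_2^2$ of the semiconvex theory becomes $\lambda\, \omega(W_2^2)$. Her main result \cite[Theorems 3.8 and 3.11]{Craig} assumes that $\omega$ has a modulus of continuity $\tomega$ which satisfies Osgood's condition and $\tomega(x) = o(\sqrt{x})$ as $x \to 0$. It states that, for initial data of finite energy, the discrete gradient flow $\mu^n_{t/n}$ converges to the unique gradient flow $\mu(t)$, that this flow defines a strongly continuous semigroup, and that
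\begin{align}
F_{2t}\big(W_2^2(\mu(t),\nu(t))\big) &\leq W_2^2(\mu(0),\nu(0)), \label{intro contraction} \\
\tF_{2t}\big(W_2^2(\mu^n_{t/n},\mu(t))\big) &\leq \bar C \big[ t/\sqrt{n} + t\, \tomega(\sqrt{t/n}) \big]. \label{old rate}
\end{align}
Here $F_t$ and $\tF_t$ are the flows of $\dot x = \lambda \omega(x)$ and $\dot x = -\lambda^- \tomega(x)$, with $\lambda^- = \max\{0,-\lambda\}$.

Her proof, the only one we know in this generality, adapts the method of Crandall and Liggett \cite{CL}. It uses a resolvent identity for the proximal map, one-step and $n$-step contraction inequalities, an asymmetric recursion in two indices, and an induction that solves the recursion. These estimates are carried through iterates of the map $x \mapsto x + \lambda \tau \omega(x)$, which need not be monotone and which requires its own error analysis.

The purpose of this paper is to prove the whole theorem without any of those steps. We write the discrete evolution variational inequality (EVI) in a mean value form that is unchanged when steps are concatenated (Proposition \ref{discrete EVI}). The scheme on a fine partition can then be treated as though it ran on a coarser one. On a shared partition, we test two schemes against each other, and every error term telescopes (Proposition \ref{refinement}). Since any two partitions have a common refinement, the scheme converges for the same reason that Riemann sums do. Apart from elementary real analysis, the only result we quote is that the Wasserstein space is a complete metric space.

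The shorter proof gives a stronger theorem. We obtain \eqref{intro contraction} and, in place of \eqref{old rate},
\[ \tF_{2t}\big(W_2^2(\mu^n_{t/n},\mu(t))\big) \leq \bar C \big[ t/n + t\, \tomega(t/n) \big]. \]
This order in $n$ appears in \cite[Remark 3.9]{Craig} under an additional bound on the slopes of the iterates, which we do not need. For the moduli considered in \cite{Craig}, the error $W_2(\mu^n_{t/n},\mu(t))$ is as follows (see Example \ref{rates}):
\begin{enumerate}[(i)]
\item Lipschitz or polynomial modulus: $O(n^{-1/2})$, in place of $O(n^{-1/4})$;
\item log-Lipschitz modulus: $O([n^{-1}\log n]^{\theta})$, in place of $O([n^{-1/2}\log n]^{\theta})$, where $\theta = \frac12 e^{-2\lambda^- t}$.
\end{enumerate}
Moreover, the time steps may be unequal, and we do not assume $\tomega(x) = o(\sqrt{x})$. The introduction of \cite{Craig} raises the question of whether this hypothesis is necessary. It is needed neither for well-posedness nor for the rate.

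Several of our ingredients come from earlier work, although we prove each of them here. The one-step EVI is due to Ambrosio, Gigli, and Savar\'e \cite[Corollary 4.1.3]{AGS} and, for $\omega$-convex energies, to Craig \cite[Proposition 3.1]{Craig}. Testing two variational inequalities against each other is the basis of the error and uniqueness estimates of Nochetto, Savar\'e, and Verdi \cite{NSV} and of \cite[Chapter 4]{AGS}; see \cite{CHS} for a recent extension. The closest precursor of our argument is the proof for convex energies by Ambrosio and Gigli \cite{AG}, which compares the time steps $\tau$ and $\tau/2$. When $\lambda = 0$ and the refinement is a bisection, Proposition \ref{refinement} is essentially their estimate. Nested grids are also used by Aubin-Frankowski, Sodini, and Stefanelli \cite{ASS} for general costs and by Matthes and Plazotta \cite{MP} for the BDF2 scheme. Our contribution is the mean value form of the EVI and the telescoping bound on the nonlinear term. Together they handle any refinement and any Osgood modulus in a single comparison, with no interpolation in time, no slope estimates, and no sum over dyadic scales.

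Section \ref{setting} contains the definitions and an a priori bound on the energy. In section \ref{main section}, we prove convergence of the discrete gradient flow (Theorem \ref{convergence}) and well-posedness of the gradient flow (Theorem \ref{wellposed}).

We leave one question for future work. For semiconvex energies and initial data of finite slope, the error is known to be $O(n^{-1})$ \cite[Chapter 4]{AGS}. Our argument does not exploit this extra regularity, and it would be interesting to find the corresponding rate for a general Osgood modulus.

\section{$\omega$-convex energies and their gradient flows} \label{setting}

\subsection{Wasserstein metric and generalized geodesics}

Let $\Ptwo$ be the set of probability measures on $\R^d$ with finite second moment. For $\mu,\nu \in \Ptwo$, the quantity $W_2^2(\mu,\nu)$ is the minimum of $\int |x-y|^2 d\gamma$ over all couplings $\gamma$ of $\mu$ and $\nu$, and the minimizers are called \emph{optimal plans}. The space $(\Ptwo,W_2)$ is a complete metric space \cite[Proposition 7.1.5]{AGS}.

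Write $\pi^1,\pi^2,\pi^3$ for the coordinate projections of $(\R^d)^3$. A \emph{generalized geodesic} from $\mu_0$ to $\mu_1$ with base $\nu$ is a curve
\[ \mu_\alpha = \big((1-\alpha)\pi^1 + \alpha \pi^2\big) \# \bnu, \qquad \alpha \in [0,1], \]
where $(\pi^1,\pi^3)\#\bnu$ is an optimal plan for $(\mu_0,\nu)$ and $(\pi^2,\pi^3)\#\bnu$ is an optimal plan for $(\mu_1,\nu)$. We call $R := \|\pi^1-\pi^2\|_{L^2(\bnu)}$ its \emph{transport distance}; in \cite{Craig} it is denoted by $W_{2,\bnu}(\mu_0,\mu_1)$. The definition of $W_2$ and the triangle inequality in $L^2(\bnu)$ give
\begin{equation} \label{R bounds}
W_2(\mu_0,\mu_1) \leq R, \qquad |R - W_2(\nu,\mu_1)| \leq W_2(\nu,\mu_0),
\end{equation}
and expanding $\|(1-\alpha)(\pi^1-\pi^3) + \alpha(\pi^2-\pi^3)\|^2_{L^2(\bnu)}$ gives
\begin{equation} \label{W2 convex}
W_2^2(\nu,\mu_\alpha) \leq (1-\alpha) W_2^2(\nu,\mu_0) + \alpha W_2^2(\nu,\mu_1) - \alpha(1-\alpha) R^2 .
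\end{equation}

\subsection{$\omega$-convexity and main assumptions}

By a \emph{modulus} we mean a continuous, nondecreasing function from $[0,+\infty)$ to itself whose only zero is $0$. For an energy $E: \Ptwo \to \R \cup \{+\infty\}$, we write $D(E) = \{E < +\infty\}$.

\begin{definition}[$\omega$-convexity]
Let $\omega$ be a modulus and $\lambda \in \R$. The energy $E$ is \emph{$\omega$-convex along generalized geodesics} with constant $\lambda$ if, for all $\mu_0,\mu_1,\nu \in \Ptwo$, some generalized geodesic from $\mu_0$ to $\mu_1$ with base $\nu$ satisfies
\begin{equation} \label{omega convex}
E(\mu_\alpha) \leq (1-\alpha)E(\mu_0) + \alpha E(\mu_1) - \frac{\lambda}{2}\Big[ (1-\alpha)\omega(\alpha^2R^2) + \alpha\, \omega\big((1-\alpha)^2R^2\big) \Big]
\end{equation}
for all $\alpha \in [0,1]$, where $R$ is its transport distance.
\end{definition}

For $\tau>0$, let $J_\tau \mu$ be the set of minimizers of $\frac{1}{2\tau}W_2^2(\mu,\cdot) + E$. The following assumption is in force throughout the paper. It is \cite[Assumption 2.18]{Craig} without the requirement $\tomega(x) = o(\sqrt{x})$.

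\begin{assumption}[energy and modulus] \label{main assumption} \
\begin{enumerate}[(i)]
\item $E$ is lower semicontinuous, $D(E) \neq \emptyset$, and $E$ is $\omega$-convex along generalized geodesics with constant $\lambda \in \R$.
\item There is a modulus $\tomega$ such that $|\omega(x)-\omega(y)| \leq \tomega(|x-y|)$ for all $x,y \geq 0$ and $\int_0^1 dx/\tomega(x) = +\infty$.
\item There is $\tau_* \in (0,+\infty]$ such that $J_\tau\mu \neq \emptyset$ whenever $\mu \in \Ptwo$ and $0<\tau<\tau_*$.
\end{enumerate}
\end{assumption}

We record three consequences of (ii). First, cutting $[x,x+y]$ into $\lceil y/\tau \rceil$ equal pieces shows that
\begin{equation} \label{omega shift}
\omega(x+y) \leq \omega(x) + (1+y/\tau)\,\tomega(\tau) \qquad \text{for } x,y \geq 0, \ \tau>0.
\end{equation}
Second, $\omega \leq \tomega$, so $1/\omega$ is not integrable near $0$. Since $1/\sqrt{x}$ is integrable there,
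\begin{equation} \label{liminf}
\liminf_{x \downarrow 0} \omega(x)/\sqrt{x} = 0 .
\end{equation}
Third, the strictly increasing functions
\[ \Phi(x) := \int_1^x \frac{dy}{\omega(y)}, \qquad \tPhi(x) := \int_1^x \frac{dy}{\tomega(y)} \]
satisfy $\Phi(0) = \tPhi(0) = -\infty$, and $\Phi(+\infty) = +\infty$ by \eqref{omega shift}. Hence the flows of $\dot x = \lambda\omega(x)$ and $\dot x = -\lambda^-\tomega(x)$ are given, for all $x,t \geq 0$, by
\begin{equation} \label{F def}
F_t(x) = \Phi^{-1}\big(\Phi(x) + \lambda t\big), \qquad \tF_t(x) = \tPhi^{-1}\big(\tPhi(x) - \lambda^- t\big).
\end{equation}
Both are continuous and strictly increasing in $x$, and both vanish at $x=0$.

\begin{remark}[decay of the modulus]
Condition (ii) does not imply $\tomega(x) = o(\sqrt{x})$. Let $x_0 = 1$ and $x_{k+1} = x_k e^{-2/\sqrt{x_k}}$, and let $\omega$ interpolate $\sqrt{x}$ linearly at the points $x_k$, with $\omega = 1$ on $[1,+\infty)$. This modulus is concave, so we may take $\tomega = \omega$, and the integral of $1/\omega$ over $[x_{k+1},x_k]$ equals $(\sqrt{x_k}+\sqrt{x_{k+1}})/\sqrt{x_k} \geq 1$.
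\end{remark}

\subsection{Gradient flow and discrete gradient flow}

We use the same notion of solution as \cite[Definition 2.9]{Craig}. A curve is \emph{locally absolutely continuous} if $W_2(\mu(s),\mu(t)) \leq \int_s^t m$ for all $s \leq t$, for some locally integrable function $m$.

\begin{definition}[gradient flow] \label{flow def}
A locally absolutely continuous curve $\mu:(0,+\infty) \to \Ptwo$ is a \emph{gradient flow} of $E$ with initial data $\mu(0) \in D(E)$ if $\mu(t) \to \mu(0)$ as $t \to 0$ and, for every $\nu \in D(E)$,
\begin{equation} \label{EVI}
\frac{d}{dt} W_2^2(\mu(t),\nu) \leq 2E(\nu) - 2E(\mu(t)) - \lambda\, \omega\big(W_2^2(\mu(t),\nu)\big) \quad \text{for a.e. } t>0 .
\end{equation}
\end{definition}

\begin{definition}[discrete gradient flow]
Let $P = \{0 = t_0 < \dots < t_n\}$ be a partition with steps $\tau_j = t_j - t_{j-1}$ and mesh $|P| = \max_j \tau_j < \tau_*$. A \emph{discrete gradient flow} on $P$ with initial data $\mu \in D(E)$ is any map $\mu_P : P \to \Ptwo$ such that
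\[ \mu_P(0) = \mu, \qquad \mu_P(t_j) \in J_{\tau_j}\mu_P(t_{j-1}) \quad \text{for } 1 \leq j \leq n. \]
When $P$ divides $[0,t]$ into $n$ equal steps, we write $\mu^n_{t/n}$ for $\mu_P(t)$, and we set $\mu^n_0 = \mu$.
\end{definition}

The minimizers need not be unique, and everything below holds for every choice of them. For $s \leq t$ in $P$, define the length
\[ \ell_P(s,t) := \sum_{s < t_j \leq t} W_2(\mu_P(t_{j-1}),\mu_P(t_j)) . \]
If $\rho' \in J_\tau\rho$, then $W_2^2(\rho,\rho') \leq 2\tau(E(\rho)-E(\rho'))$, since $\rho$ is a competitor. Thus $E \circ \mu_P$ is finite and nonincreasing, and the Cauchy--Schwarz inequality gives
\begin{equation} \label{length}
W_2(\mu_P(s),\mu_P(t)) \leq \ell_P(s,t) \leq \sqrt{2(t-s)\big(E(\mu_P(s)) - E(\mu_P(t))\big)} .
\end{equation}

We end this section with a standard bound on the total drop in energy (cf.\ \cite[Lemma 3.2.2]{AGS}), which is trivial if $E$ is bounded below. Set $\sigma := \min\{1,\tau_*/2\}$ and $\bar\tau := \sigma/8$.

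\begin{lemma}[energy bound] \label{energy bound}
For each $\mu \in D(E)$ and $T>0$, there is $K>0$ such that every discrete gradient flow with initial data $\mu$ and $|P| \leq \bar\tau$ satisfies
\[ E(\mu) - E(\mu_P(t)) \leq K \qquad \text{for all } t \in P \cap [0,T]. \]
\end{lemma}

\begin{proof}
Since $J_\sigma\mu \neq \emptyset$, there is $A>0$ such that $2\sigma(E(\mu)-E(\nu)) \leq A^2 + W_2^2(\mu,\nu)$ for all $\nu$. Setting $g(t) := A + W_2(\mu,\mu_P(t))$, we obtain
\[ E(\mu) - E(\mu_P(t)) \leq g(t)^2/(2\sigma). \]
If $s<t$ belong to $P$ and $t-s \leq \sigma/4$, then \eqref{length} gives
\[ g(t) - g(s) \leq \sqrt{(t-s)/\sigma}\; g(t) \leq g(t)/2, \]
so $g(t) \leq 2g(s)$. Move from $0$ to $t \leq T$ through points of $P$, always taking the longest available jump of size at most $\sigma/4$. As $|P| \leq \sigma/8$, every jump but the last exceeds $\sigma/8$. Hence $g(t) \leq 2^{1+8T/\sigma}A$, which proves the lemma.
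\end{proof}

\section{Convergence of the discrete gradient flow} \label{main section}

We prove the discrete EVI in section \ref{EVI section} and use it in section \ref{refinement section} to show that the discrete gradient flow converges. In section \ref{limit section}, we identify the limit as the unique gradient flow.

\subsection{Many-step estimates} \label{EVI section}

In the following inequality we do not specify the point at which $\omega$ is evaluated, only an interval containing it. This is what allows it to pass from one step to many, for either sign of $\lambda$.

\begin{proposition}[discrete EVI, mean value form] \label{discrete EVI}
Let $\mu_P$ be a discrete gradient flow, let $s<t$ be points of $P$, and let $\nu \in D(E)$. Then there is $R \geq 0$ with $|R - W_2(\mu_P(s),\nu)| \leq \ell_P(s,t)$ such that
\begin{equation} \label{dEVI}
W_2^2(\mu_P(t),\nu) - W_2^2(\mu_P(s),\nu) \leq (t-s)\big[ 2E(\nu) - 2E(\mu_P(t)) - \lambda\,\omega(R^2) \big].
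\end{equation}
\end{proposition}

\begin{proof}
First suppose that $s$ and $t$ are consecutive, and write $\tau = t-s$, $\rho = \mu_P(s)$, and $\rho' = \mu_P(t)$. Take a generalized geodesic $\rho_\alpha$ from $\rho'$ to $\nu$ with base $\rho$ that satisfies \eqref{omega convex}, and let $R$ be its transport distance. By \eqref{R bounds},
\[ W_2(\rho',\nu) \leq R, \qquad |R - W_2(\rho,\nu)| \leq W_2(\rho,\rho') = \ell_P(s,t). \]
By minimality, $W_2^2(\rho,\rho') + 2\tau E(\rho') \leq W_2^2(\rho,\rho_\alpha) + 2\tau E(\rho_\alpha)$. Inserting \eqref{W2 convex} and \eqref{omega convex}, rearranging, and dividing by $\alpha$, we find
\begin{align*}
W_2^2(\rho,\rho') + (1-\alpha)R^2 - W_2^2(\rho,\nu) &\leq 2\tau\big(E(\nu)-E(\rho')\big) \\
&\quad - \lambda\tau\Big[ (1-\alpha)\frac{\omega(\alpha^2R^2)}{\alpha} + \omega\big((1-\alpha)^2R^2\big) \Big].
\end{align*}
By \eqref{liminf}, we can send $\alpha \to 0$ along a sequence for which $\omega(\alpha^2R^2)/\alpha \to 0$. Dropping $W_2^2(\rho,\rho')$ and using $W_2(\rho',\nu) \leq R$ on the left gives \eqref{dEVI}.

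In general, apply this to each step $[t_{j-1},t_j] \subseteq [s,t]$ to obtain numbers $R_j$. By the triangle inequality,
\[ |R_j - W_2(\mu_P(s),\nu)| \leq \ell_P(t_{j-1},t_j) + \ell_P(s,t_{j-1}) \leq \ell_P(s,t). \]
Let $R$ be one of the $R_j$ for which $\lambda\omega(R_j^2)$ is least. Since $E(\mu_P(t_j)) \geq E(\mu_P(t))$, adding the one-step inequalities gives \eqref{dEVI}.
\end{proof}

\subsection{Convergence under refinement} \label{refinement section}

Fix $\mu \in D(E)$ and $T>0$. In this subsection, all discrete gradient flows have initial data $\mu$. Let $K$ be given by Lemma \ref{energy bound}, and set
\[ \bar C := 2K + 2\lambda^-(1+8K). \]

\begin{proposition}[refinement inequality] \label{refinement}
Let $P \subseteq Q$ be partitions of $[0,t]$, with $0 < t \leq T$ and $\tau := |P| \leq \bar\tau$. Then
\[ \tF_{2t}\big(W_2^2(\mu_P(t),\mu_Q(t))\big) \leq \bar C\big[\tau + t\,\tomega(\tau)\big]. \]
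\end{proposition}

\begin{proof}
At the points $0 = t_0 < \dots < t_n = t$ of $P$, write
\[ \mu_j = \mu_P(t_j), \quad \nu_j = \mu_Q(t_j), \quad w_j = W_2(\mu_j,\nu_j), \quad L_j = \ell_P(0,t_j) + \ell_Q(0,t_j). \]
By \eqref{length} and Lemma \ref{energy bound}, $w_j \leq L_j \leq \sqrt{8Kt}$.

Apply Proposition \ref{discrete EVI} on $[t_{j-1},t_j]$ twice, first to $\mu_Q$ with test measure $\mu_{j-1}$, then to $\mu_P$ with test measure $\nu_j$:
\begin{align*}
W_2^2(\mu_{j-1},\nu_j) - w_{j-1}^2 &\leq \tau_j\big[ 2E(\mu_{j-1}) - 2E(\nu_j) - \lambda\,\omega(R_1^2) \big], \\
w_j^2 - W_2^2(\mu_{j-1},\nu_j) &\leq \tau_j\big[ 2E(\nu_j) - 2E(\mu_j) - \lambda\,\omega(R_2^2) \big].
\end{align*}
Here $R_1 \leq w_{j-1} + \ell_Q(t_{j-1},t_j)$ and $R_2 \leq W_2(\mu_{j-1},\nu_j) + \ell_P(t_{j-1},t_j)$, so both are at most $w_{j-1} + L_j - L_{j-1}$. Since $w_{j-1} \leq L_{j-1}$, it follows that
\[ R_i^2 \leq w_{j-1}^2 + L_j^2 - L_{j-1}^2, \qquad i = 1,2. \]
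Now add the two inequalities and use \eqref{omega shift}, $\tau_j \leq \tau$, and $\omega \leq \tomega$:
\begin{align*}
w_j^2 - w_{j-1}^2 &\leq 2\tau\big(E(\mu_{j-1}) - E(\mu_j)\big) + 2\lambda^-\big(\tau_j + L_j^2 - L_{j-1}^2\big)\tomega(\tau) \\
&\quad + 2\lambda^-\tau_j\,\tomega(w_{j-1}^2).
\end{align*}
The first two terms on the right are nonnegative and telescope, with total at most $\eta := \bar C[\tau + t\,\tomega(\tau)]$. As $w_0 = 0$, we obtain
\[ w_k^2 \leq a_k := \eta + 2\lambda^- \sum_{j=1}^k \tau_j\,\tomega(w_{j-1}^2), \qquad 0 \leq k \leq n. \]
We finish as in the proof of Bihari's inequality \cite{Bihari}. Since $\tomega$ is nondecreasing,
\[ \tPhi(a_k) - \tPhi(a_{k-1}) \leq \frac{a_k - a_{k-1}}{\tomega(a_{k-1})} = 2\lambda^-\tau_k \frac{\tomega(w_{k-1}^2)}{\tomega(a_{k-1})} \leq 2\lambda^-\tau_k . \]
Summing over $k$ gives $\tPhi(w_n^2) - 2\lambda^- t \leq \tPhi(\eta)$, which is the claim by \eqref{F def}.
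\end{proof}

\begin{theorem}[convergence and rate] \label{convergence}
Suppose $E$ satisfies Assumption \ref{main assumption} and $\mu \in D(E)$. For each $t>0$, there is $\mu(t) \in \Ptwo$ such that $\mu_P(t) \to \mu(t)$ as $|P| \to 0$, where $P$ ranges over the partitions of $[0,t]$. If $t \leq T$ and $|P| \leq \bar\tau$, then
\[ \tF_{2t}\big(W_2^2(\mu_P(t),\mu(t))\big) \leq \bar C\big[\, |P| + t\,\tomega(|P|) \big]. \]
In particular, with $\mu(0) := \mu$, for all $0 \leq t \leq T$ and $n \geq T/\bar\tau$,
\begin{equation} \label{new rate}
\tF_{2t}\big(W_2^2(\mu^n_{t/n},\mu(t))\big) \leq \bar C\big[ t/n + t\,\tomega(t/n) \big].
\end{equation}
\end{theorem}

\begin{remark}
Since $t/n \leq 1$, inequality \eqref{new rate} implies \eqref{old rate}. As in the proof of \cite[Theorem 3.8]{Craig}, the constant depends on the initial data through a bound on the drop in energy up to time $T$.
\end{remark}

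\begin{example}[explicit rates] \label{rates} \
\begin{enumerate}[(i)]
\item If $\tomega(x) = cx$, then $\tF_{2t}(x) = e^{-2c\lambda^- t}x$, so $W_2(\mu^n_{t/n},\mu(t)) = O(n^{-1/2})$.
\item If $\tomega(x) = x|\log x|$ for small $x$, then $\tF_{2t}(x) = x^{\exp(2\lambda^- t)}$ for small $x$, so $W_2(\mu^n_{t/n},\mu(t)) = O([n^{-1}\log n]^\theta)$ with $\theta = \frac12 e^{-2\lambda^- t}$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{convergence}]
Take $T \geq t$. Given discrete gradient flows on partitions $P$ and $P'$ of $[0,t]$ with mesh at most $\tau \leq \bar\tau$, choose one on $Q = P \cup P'$. By Proposition \ref{refinement}, both $W_2(\mu_P(t),\mu_Q(t))$ and $W_2(\mu_{P'}(t),\mu_Q(t))$ tend to zero with $\tau$, uniformly over all these choices. By completeness, $\mu_P(t)$ has a limit $\mu(t)$ as $|P| \to 0$. For the estimate, fix $\mu_P$ and let $|Q| \to 0$ with $Q \supseteq P$ in Proposition \ref{refinement}.
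\end{proof}

\subsection{Properties of the limit} \label{limit section}

The same two tests, now in continuous time, compare any two gradient flows.

\begin{proposition}[contraction and uniqueness] \label{contraction}
Any two gradient flows $\mu(t)$ and $\nu(t)$ of $E$ satisfy \eqref{intro contraction} for all $t \geq 0$. In particular, a gradient flow is determined by its initial data.
\end{proposition}

\begin{proof}
The function $w(t) := W_2^2(\mu(t),\nu(t))$ is continuous on $[0,+\infty)$ and locally absolutely continuous on $(0,+\infty)$. The functions $E(\mu(\cdot))$ and $E(\nu(\cdot))$ are locally integrable on $(0,+\infty)$. Indeed, they are lower semicontinuous, hence locally bounded below, and \eqref{EVI} bounds them above by locally integrable functions.

Let $t>0$ be a Lebesgue point of both, at which both are finite and $w$ is differentiable. For $0<s<t$ with $\nu(s) \in D(E)$, integrating \eqref{EVI} gives
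\begin{align*}
W_2^2(\mu(t),\nu(s)) - w(s) &\leq \int_s^t \big[ 2E(\nu(s)) - 2E(\mu(r)) - \lambda\omega\big(W_2^2(\mu(r),\nu(s))\big) \big] dr, \\
w(t) - W_2^2(\mu(t),\nu(s)) &\leq \int_s^t \big[ 2E(\mu(t)) - 2E(\nu(r)) - \lambda\omega\big(W_2^2(\mu(t),\nu(r))\big) \big] dr.
\end{align*}
Since $t$ is a Lebesgue point, $E(\nu(s)) \to E(\nu(t))$ along some sequence $s \uparrow t$. Add the inequalities, divide by $t-s$, and pass to the limit along this sequence. The energies cancel, so
\[ w'(t) \leq -2\lambda\,\omega(w(t)) \qquad \text{for a.e. } t>0 . \]

Now fix any $t>0$. We may assume $w(t)>0$, as otherwise \eqref{intro contraction} is trivial. Let $s \geq 0$ be the least number such that $w>0$ on $(s,t]$. On this interval, $\Phi(w(r)) + 2\lambda r$ is locally absolutely continuous with nonpositive derivative. Hence
\[ -\infty < \Phi(w(t)) + 2\lambda t \leq \Phi(w(s)) + 2\lambda s . \]
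This forces $w(s)>0$, so $s=0$, and \eqref{intro contraction} follows from \eqref{F def}.
\end{proof}

\begin{theorem}[well-posedness] \label{wellposed}
Suppose $E$ satisfies Assumption \ref{main assumption}, and let $S(t)\mu := \mu(t)$ be the limit in Theorem \ref{convergence}. Then $S(t)$ maps $D(E)$ into itself and, for all $\mu,\nu \in D(E)$ and $s,t \geq 0$,
\begin{enumerate}[(i)]
\item $S(t)\mu \to S(0)\mu = \mu$ as $t \to 0$;
\item $S(t+s)\mu = S(t)S(s)\mu$;
\item $F_{2t}\big(W_2^2(S(t)\mu,S(t)\nu)\big) \leq W_2^2(\mu,\nu)$;
\item $t \mapsto S(t)\mu$ is the unique gradient flow of $E$ with initial data $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lower semicontinuity gives $E(\mu(t)) \leq E(\mu)$, so $\mu(t) \in D(E)$. Fix $T>0$. Given finitely many times in $[0,T]$, we may let $|P| \to 0$ through partitions that contain them all, and then $\mu_P(t) \to \mu(t)$ at each of these times. We use this to pass to the limit in \eqref{length} and \eqref{dEVI}.

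For finitely many nonoverlapping intervals $[s_i,t_i] \subseteq [0,T]$, inequality \eqref{length}, the Cauchy--Schwarz inequality, and Lemma \ref{energy bound} give
\[ \sum_i W_2(\mu(s_i),\mu(t_i)) = \lim_{|P| \to 0} \sum_i W_2(\mu_P(s_i),\mu_P(t_i)) \leq \Big( 2K \sum_i (t_i-s_i) \Big)^{1/2}. \]
Subdividing the intervals leaves the right side unchanged. It therefore also bounds $\sum_i (V(t_i)-V(s_i))$, where $V(t)$ is the length of the curve $\mu(\cdot)$ over $[0,t]$. Thus $V$ is absolutely continuous on $[0,T]$, and $W_2(\mu(s),\mu(t)) \leq \int_s^t V'$. This proves (i) and the local absolute continuity of the curve.

Next, let $0 \leq s < t \leq T$ and $\nu \in D(E)$. As $|P| \to 0$, the numbers $R$ in \eqref{dEVI} remain bounded. Passing to a subsequence and using the lower semicontinuity of $E$, we find $R \geq 0$ with $|R - W_2(\mu(s),\nu)| \leq \sqrt{2K(t-s)}$ and
\[ \frac{W_2^2(\mu(t),\nu) - W_2^2(\mu(s),\nu)}{t-s} \leq 2E(\nu) - 2E(\mu(t)) - \lambda\,\omega(R^2). \]
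As $t \downarrow s$, we have $R \to W_2(\mu(s),\nu)$ and $\liminf E(\mu(t)) \geq E(\mu(s))$. Hence \eqref{EVI} holds at every time at which its left side exists, and $\mu(\cdot)$ is a gradient flow.

Proposition \ref{contraction} now gives (iii) and (iv). Finally, $t \mapsto S(t+s)\mu$ is a gradient flow with initial data $S(s)\mu$, so (ii) follows from uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L. Ambrosio and N. Gigli, \emph{A user's guide to optimal transport}, in: Modelling and Optimisation of Flows on Networks, Lecture Notes in Math. 2062, Springer, 2013, 1--155.

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, second edition, Birkh\"auser, 2008.

\bibitem{AS} L. Ambrosio and S. Serfaty, \emph{A gradient flow approach to an evolution problem arising in superconductivity}, Comm. Pure Appl. Math. 61 (2008), 1495--1539.

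\bibitem{ASS} P.-C. Aubin-Frankowski, G. E. Sodini, and U. Stefanelli, \emph{Evolution variational inequalities with general costs}, arXiv:2505.00559.

\bibitem{Bihari} I. Bihari, \emph{A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations}, Acta Math. Acad. Sci. Hungar. 7 (1956), 81--94.

\bibitem{CLM} J. A. Carrillo, S. Lisini, and E. Mainini, \emph{Uniqueness for Keller--Segel-type chemotaxis models}, Discrete Contin. Dyn. Syst. 34 (2014), 1319--1338.

\bibitem{CHS} L. Conger, F. Hoffmann, and G. Savar\'e, \emph{Dissipative evolutions in metric spaces}, arXiv:2609.20998.

\bibitem{Craig} K. Craig, \emph{Nonconvex gradient flow in the Wasserstein metric and applications to constrained nonlocal interactions}, Proc. Lond. Math. Soc. 114 (2017), 60--102. Statement numbers refer to the December 2015 version, arXiv:1512.07255.

\bibitem{CKY} K. Craig, I. Kim, and Y. Yao, \emph{Congested aggregation via Newtonian interaction}, Arch. Ration. Mech. Anal. 227 (2018), 1--67.

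\bibitem{CL} M. G. Crandall and T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{JKO} R. Jordan, D. Kinderlehrer, and F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{MP} D. Matthes and S. Plazotta, \emph{A variational formulation of the BDF2 method for metric gradient flows}, arXiv:1711.02935.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e, and C. Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math. 53 (2000), 525--589.

\end{thebibliography}

\end{document}
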